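\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ric}{\underline{\Ric}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{\bfseries Concentration of Brownian motion about a submanifold\\ under a spectral Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove exponential estimates and a Gaussian concentration inequality for the distance from a Brownian motion to a closed subset of a complete $m$-dimensional manifold, assuming only that $-\gamma\triangle+\Ric$ is bounded below, as a quadratic form, by a negative quadratic in that distance. Thompson obtained such estimates from pointwise curvature bounds. The range $\gamma<4/(m-1)$ is optimal, and so is the exponential rate at which the variance grows in time. The variance is optimal up to an explicit factor which tends to $1$ with $\gamma$, and in a range of deviations we remove this factor. The results apply to manifolds of doubly exponential volume growth, on which Laplacian comparison fails and volume criteria give no information.
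\end{abstract}

\section*{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $m\geq2$ and let $r_N$ be the distance to a nonempty closed set $N\subset M$. Let $X(x)$ be the diffusion generated by $\frac12\triangle+b$ and started at $x$, where $b$ is a locally bounded measurable vector field. Put $R(t):=(1-e^{-\lambda t})/\lambda$, read as $t$ if $\lambda=0$. For a submanifold $N$, Thompson \cite{Tho} showed that if
\begin{equation}\label{eq:lyap}
\left(\tfrac12\triangle+b\right)r_N^2\leq\nu+\lambda r_N^2
\end{equation}
off the cut locus and $X(x)$ does not explode, then $\exp(\frac\theta2r_N^2(X_t(x)))$ is integrable for $\theta R(t)e^{\lambda t}<1$, and
\begin{equation}\label{eq:tho}
\limsup_{r\to\infty}\frac1{r^2}\log\Prob\{r_N(X_t(x))\geq r\}\leq-\frac1{2R(t)e^{\lambda t}}.
\end{equation}
He derived \eqref{eq:lyap} from a pointwise lower bound $-(C_1+C_2r_N)^2$ on radial curvatures and a bound on the extrinsic curvature of $N$. For $b=0$ this gives \eqref{eq:tho} with $\lambda=(m-1)C_2$.

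Our aim is to prove such estimates without a pointwise curvature bound. Write $\ric$ for the least eigenvalue of the Ricci tensor. We assume that
\begin{equation}\tag{S}\label{eq:S}
\int\Big(\gamma|\nabla\phi|^2+\ric\,\phi^2+(m-1)K^2\phi^2\Big)\,d\vol\geq0
\end{equation}
for all compactly supported Lipschitz functions $\phi$, where $K=C_1+C_2r_N$. Nothing is required of the geometry of $N$. The main results are Theorems \ref{th:exit}, \ref{th:tail}, \ref{th:exp} and \ref{th:conc}. For $b=0$ and $0<\gamma<4/(m-1)$, the last of these reads
\begin{equation}\label{eq:main}
\limsup_{r\to\infty}\frac1{r^2}\log\Prob\Big\{\sup_{s\leq t}r_N(X_s(x))\geq r\Big\}\leq-\frac1{2AR(t)e^{\lambda t}},\qquad\lambda=\frac{(m-1)C_2}{\sqrt{1-(m-1)\gamma/4}},
\end{equation}
where $A=A(m,\gamma)$ is explicit and tends to $1$ as $\gamma\downarrow0$. Drifts of linear growth are also allowed. The range of $\gamma$ cannot be enlarged, and $\lambda$ cannot be lowered whatever the value of $A$ (Example \ref{ex:model}).

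We obtain the optimal factor $A=1$ in two situations. The first is that \eqref{eq:S} holds for every $\gamma>0$, with $C_1$ depending on $\gamma$. Thompson's rate then survives unchanged (Corollary \ref{cor:inf}), although \eqref{eq:lyap} may fail for all $\nu$ and $\lambda$ (Example \ref{ex:string}). The second, for any fixed $\gamma<4/(m-1)$, is that the deviation is at most a certain multiple of the displacement allowed by the curvature (Theorem \ref{th:tail} and Corollary \ref{cor:speed}). We have not been able to decide whether \eqref{eq:main} always holds with $A=1$. Note also that \eqref{eq:S} involves curvature in all directions, so it is weaker than a pointwise Ricci bound but is not implied by \eqref{eq:lyap}.

Estimates of the type \eqref{eq:tho} go back to Stroock \cite{Str} when the Ricci curvature is bounded below. They have been extended to sub-Riemannian and metric measure spaces \cite{TT} and to evolving metrics \cite{Bau}, by means of Laplacian comparison. Comparison can be avoided under volume growth conditions \cite{Gri,HQ} or Kato-type conditions on the curvature \cite{RS,BG}. However, \eqref{eq:S} permits doubly exponential volume growth, and it is weaker than the Kato condition \cite{Gun}. The geometry of \eqref{eq:S} is studied in \cite{AX,APX,CMMR,HW}, and $4/(m-1)$ is the threshold in the splitting theorem of \cite{APX}. Closest to our method are the gradient estimates for the Green kernel under spectral Ricci bounds in \cite{CCMMR,Car}.

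Section \ref{se:geom} proves Hardy inequalities for a Green function with truncated absorption. Section \ref{se:exit} turns these into an exit time estimate for geodesic balls, and Section \ref{se:prob} applies that estimate along a chain of balls.

\section{Geometric Inequalities}\label{se:geom}

In this section we find a substitute for Laplacian comparison. We combine the logarithmic Bochner computation of Yau \cite{Yau} with the device, familiar from \cite{SY,LW}, of testing a stability inequality on a power of a gradient.

\subsection{A Truncated Green Function}

Fix $0<\gamma<4/(m-1)$ and define
\[
\delta:=\frac1{m-1}-\frac\gamma4,\quad k:=\max\Big\{\frac1\gamma,\frac12\Big\},\quad p:=2k+2,\quad\kappa:=2k-\gamma k^2-\frac{m-2}{m-1},\quad\beta:=1+\gamma k-\frac2{m-1}.
\]
Then $\delta>0$, $p\geq3$, $1\leq\gamma k<2$ and $0\leq\beta<3$. Moreover $\kappa>0$. Indeed, if $\gamma\leq2$ then $\kappa=\frac1\gamma-\frac{m-2}{m-1}$ and $\frac1\gamma>\frac{m-1}4\geq\frac{m-2}{m-1}$, while if $\gamma>2$ then $m=2$ and $\kappa=1-\gamma/4$. We set
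\begin{equation}\label{eq:A}
a:=\frac1\delta\Big(\frac\gamma2+\frac3{2k}+\frac2\kappa\Big),\qquad A:=1+2a+\sqrt{3a},\qquad H(K):=\frac{(m-1)K}{\sqrt{1-(m-1)\gamma/4}}.
\end{equation}
Thus $A=1+O(\sqrt\gamma)$ as $\gamma\downarrow0$, and $(m-1)K^2=\delta H(K)^2$.

Let $D\subset M$ be a connected, relatively compact open set with smooth nonempty boundary. Let $\sigma>0$ and let $0\leq\mu\in C_c^\infty(D)$ have integral $1$. In the following equation the usual absorption $\sigma G$ is reduced where the gradient is small. This removes singular terms from the Bochner formula.

\begin{lemma}
There is a function $G\in C^2(\overline D)\cap W^{3,2}_{\mathrm{loc}}(D)$, positive in $D$ and zero on $\partial D$, such that
\[
-\triangle G+\Sigma=\mu,\qquad\Sigma:=\min\{\sigma G,\sqrt\sigma\,|\nabla G|\}.
\]
\end{lemma}
\begin{proof}
All problems here have zero boundary values, and the linear theory used is in \cite{GT}. Let $-\triangle G_0=\mu$. Map $v\in C^1(\overline D)$ to the solution $G$ of
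\[
-\triangle G=\mu-\min\{\sigma v^+,\sqrt\sigma\,|\nabla v|,\sigma\max G_0\}.
\]
The right-hand side is bounded uniformly in $v$. By the $W^{2,q}$ estimates the map is continuous with relatively compact range, so it has a fixed point $G$ by Schauder's theorem. The maximum principle gives $G\leq G_0$, so the third entry of the minimum can be dropped. It also shows that $\{G<0\}$ is empty, since $G$ is superharmonic there. As $-\triangle G+\sigma G\geq\mu$, we have $G>0$ in $D$. Finally $\Sigma$ is H\"older continuous, so $G\in C^2(\overline D)$. Hence $\Sigma$ is Lipschitz and $G\in W^{3,2}_{\mathrm{loc}}(D)$.
\end{proof}

Let $\omega$ be the measure on $\overline D$ which has density $\Sigma$ in $D$ and surface density $|\nabla G|$ on $\partial D$. By Green's formula,
\begin{equation}\label{eq:green}
\int\chi\,d\omega=\int_D\chi\mu\,d\vol-\int_D\langle\nabla\chi,\nabla G\rangle\,d\vol
\end{equation}
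for every Lipschitz function $\chi$ on $\overline D$. In particular $\omega$ is a probability measure. In $D$ we write
\[
P:=|\nabla\log G|,\quad Q:=\max\{P,\sqrt\sigma\},\quad T:=\sigma/Q,\quad S:=PT=\min\{\sigma,\sqrt\sigma P\},\quad S':=\sqrt\sigma\,\mathbf 1_{\{P<\sqrt\sigma\}},
\]
and $\xi:=\nabla G/|\nabla G|$ where $P>0$. Then $\Sigma=GS$ and $|\nabla G|=Q\Sigma/\sigma$.

\subsection{A Bochner Inequality}

For the rest of this section, suppose that \eqref{eq:S} holds with a constant $K\geq0$ for test functions supported in $D$, and write $H=H(K)$. Let $\psi\geq0$ be a Lipschitz function with compact support in $D\setminus\supp\mu$. Put $f:=\psi^pGP^{2k}$ and $Z:=p\nabla\psi/\psi$. Integrals against $f$ are taken over $\{f>0\}$.

\begin{proposition}\label{pr:boch}
For every $\alpha\in\mathbb R$ we have
\[
\int f\Big(\delta\big((P-T)^2-H^2\big)+E_\alpha\Big)\,d\vol\leq0,
\]
where
\[
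E_\alpha:=\frac\gamma4\Big((P-T)^2-|P\xi+Z|^2\Big)+\frac{\alpha+\beta}{2k}P\big(T+\langle Z,\xi\rangle\big)-\frac1{4\kappa}\Big|\Big(\alpha P+S'-\frac{2T}{m-1}\Big)\xi+(1-\gamma k)Z\Big|^2.
\]
\end{proposition}
\begin{proof}
Let $\ell=\log G$, so that $\triangle\ell=S-P^2$ near $\supp\psi$. Where $P>0$, put $Y=\nabla\log P$ and $y=\langle Y,\xi\rangle$. Then $\Hess\ell(\xi,\cdot)=PY$, and the restriction of $\Hess\ell$ to $\xi^\perp$ has trace $P(T-P-y)$. Therefore
\[
|\Hess\ell|^2\geq P^2\Big(2|Y|^2-y^2+\frac{(P-T+y)^2}{m-1}\Big).
\]
We also have $\frac12\triangle P^2=P^2(\triangle\log P+2|Y|^2)$ and $\langle\nabla\ell,\nabla\triangle\ell\rangle=P^2(S'-2P)y$. So Bochner's formula gives, almost everywhere,
\[
\triangle\log P\geq\ric-y^2+\frac{(P-T+y)^2}{m-1}+(S'-2P)y.
\]
Let $F=\nabla\log f=2kY+P\xi+Z$ and $\chi_\epsilon(P)=\min\{1,(P/\epsilon-1)^+\}$. Multiply by $f\chi_\epsilon(P)$, integrate by parts and discard the nonnegative term $f\chi_\epsilon'(P)P|Y|^2$. This yields
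\begin{equation}\label{eq:cut}
\int f\chi_\epsilon(P)\Big(\langle F,Y\rangle+\ric-y^2+\frac{(P-T+y)^2}{m-1}+(S'-2P)y\Big)\,d\vol\leq0.
\end{equation}
Since $2k\geq1$, the bracket is at least $|Y|^2/(2m-2)-C(1+|Z|^2)$, with $C$ independent of $\epsilon$. As $f|Z|^2$ is bounded, monotone convergence shows that $f|Y|^2$ is integrable. Hence \eqref{eq:cut} holds without the factor $\chi_\epsilon(P)$. It also follows that the Lipschitz functions $\psi^{p/2}G^{1/2}(P^k-\epsilon)^+$ converge in $W^{1,2}$ to $\sqrt f$, which has gradient $\sqrt fF/2$. Thus \eqref{eq:S} gives
\[
\int f\,\ric\,d\vol\geq-\int f\Big(\frac\gamma4|F|^2+\delta H^2\Big)\,d\vol.
\]
Substituting this, expanding $F$ and using $y^2\leq|Y|^2$, we find
\[
\int f\bigg(\kappa|Y|^2+\Big\langle\Big(S'-\beta P-\frac{2T}{m-1}\Big)\xi+(1-\gamma k)Z,Y\Big\rangle+\frac{(P-T)^2}{m-1}-\frac\gamma4|P\xi+Z|^2-\delta H^2\bigg)d\vol\leq0.
\]
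The vector field $\psi^pP^{2k}\nabla G$ is Lipschitz with compact support, and its divergence vanishes almost everywhere on $\{f=0\}$. So
\[
\int f\big(2kPy+PT+P\langle Z,\xi\rangle\big)\,d\vol=0.
\]
Add $(\alpha+\beta)/(2k)$ times this identity to the preceding inequality and minimise the integrand over $Y$.
\end{proof}

\subsection{Hardy Inequalities}

Denote by $\|\cdot\|$ the norm of $L^p(\omega)$. The first inequality below expresses the exponential decay of $\omega$ at rate $w$.

\begin{theorem}\label{th:hardy}
There is a constant $c=c(m,\gamma)>0$ with the following property. Let $w>0$ and suppose that
\begin{description}
\item[(I)] $\sigma=Aw^2+Hw$; or
\item[(II)] $\sigma=w^2+Hw$ and $w\leq cH$.
\end{description}
Then, with $C_0:=4+2a+2\sqrt a$, every $\psi$ as above satisfies
\begin{equation}\label{eq:hardy}
w\|\psi\|\leq p\|\nabla\psi\|,\qquad\|\psi Q\|\leq C_0\sigma w^{-2}\,p\|\nabla\psi\|.
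\end{equation}
\end{theorem}

We may assume that $\|\psi\|=1$. Let $\mathbf E$ denote integration against the probability measure $\psi^p\omega$, for which $P>0$ almost everywhere. Put
\[
q:=(\mathbf EQ^p)^{1/p}=\|\psi Q\|\geq\sqrt\sigma,\qquad z:=(\mathbf E|Z|^p)^{1/p}=p\|\nabla\psi\|.
\]
Formula \eqref{eq:green} with $\chi=\psi^p$ and H\"older's inequality give
\begin{equation}\label{eq:mass}
\sigma=-\mathbf E\big[Q\langle Z,\xi\rangle\big]\leq qz.
\end{equation}
Furthermore $\sigma f=\vartheta\psi^pQ^{p-2}\Sigma$, where $\vartheta:=\min\{1,P/\sqrt\sigma\}^{2k-1}\in[0,1]$. So Proposition \ref{pr:boch} says that
\begin{equation}\label{eq:Phi}
\mathbf E\,\Phi\leq0,\qquad\Phi:=\vartheta Q^{p-2}\big((P-T)^2-H^2+E_\alpha/\delta\big).
\end{equation}
We draw two consequences, using different values of $\alpha$.

\begin{lemma}\label{le:one}
We have $(q-\sigma/q)^2\leq H^2+2aqz+az^2$.
\end{lemma}
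\begin{proof}
Take $\alpha=0$. Since $0\leq PT\leq\sigma$ and $|S'-2T/(m-1)|\leq2\sqrt\sigma$, the definition of $a$ gives $E_0\geq-\delta a(\sigma+Q|Z|+|Z|^2)$. Where $P\geq\sqrt\sigma$ we have $\vartheta=1$ and $P-T=Q-\sigma/Q$, and elsewhere $Q-\sigma/Q=0$. Hence \eqref{eq:Phi} implies
\[
\mathbf E\big[Q^{p-2}(Q-\sigma/Q)^2\big]\leq\mathbf E\big[Q^{p-2}\big(H^2+a(\sigma+Q|Z|+|Z|^2)\big)\big].
\]
Define $q_1\geq q$ by $q_1^2=q^p/\mathbf EQ^{p-2}$. By the convexity of $t\mapsto t-2\sigma+\sigma^2/t$, the left-hand side is at least $(q_1-\sigma/q_1)^2\,\mathbf EQ^{p-2}$. Dividing by $q^p$ and using H\"older's inequality, we get
\[
\Big(1-\frac\sigma{q_1^2}\Big)^2\leq\frac{H^2+a\sigma}{q_1^2}+a\Big(\frac zq+\frac{z^2}{q^2}\Big).
\]
Since $q_1\geq q\geq\sqrt\sigma$, this remains true with $q$ in place of $q_1$. Multiply by $q^2$ and use \eqref{eq:mass}.
\end{proof}

\begin{lemma}\label{le:two}
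There is a constant $c=c(m,\gamma)>0$ such that $z\geq w$ in case \textup{\textbf{(II)}}.
\end{lemma}
\begin{proof}
By homogeneity we may assume that $w+H=1$, so that $\sigma=w$, and we must treat all small $w$. Take $\alpha=(2-\beta)w$ and write $Z=w\eta$. With $\xi$ fixed, $\Phi=\Phi_w$ is an explicit function of $(P,\eta)\in(0,\infty)\times\mathbb R^m$. It suffices to find constants $\Lambda_w$ and $\Lambda_w'>0$ such that, everywhere,
\[
\Psi_w:=\Phi_w+\Lambda_w\big(1+Q\langle\eta,\xi\rangle\big)+\Lambda_w'\frac{|\eta|^p-1}p\geq0.
\]
Indeed, \eqref{eq:mass} and \eqref{eq:Phi} then give $\mathbf E|\eta|^p\geq1$.

Consider first, for $Q\geq0$ and $p'=p/(p-1)<2$, the limiting function
\begin{align*}
\Psi_0(Q,\eta)&:=Q^p-Q^{p-2}+2\big(1+Q\langle\eta,\xi\rangle\big)+2\frac{|\eta|^p-1}p\\
&=\Big[Q^{p-2}(Q^2-1)-2\frac{Q^{p'}-1}{p'}\Big]+2\Big[Q\langle\eta,\xi\rangle+\frac{|\eta|^p}p+\frac{Q^{p'}}{p'}\Big].
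\end{align*}
The first bracket is at least $(Q^{p-2}-1)(Q^2-1)$, because $(Q^t-1)/t$ is nondecreasing in $t>0$. The second is nonnegative by Young's inequality. Thus $\Psi_0$ vanishes at $o:=(1,-\xi)$ and is positive elsewhere. Its Hessian at $o$ is positive definite, since the first bracket is nondegenerate in $Q$ and the second in $\eta$. Outside any neighbourhood of $o$, the function $\Psi_0$ is bounded below by a positive multiple of $1+Q^p+|\eta|^p$.

Near $o$, and for small $w$, we have $Q=P$, $\vartheta=1$, $S'=0$ and $T=w/Q$. There $\Phi_w$ is smooth in $(w,Q,\eta)$ up to $w=0$, where it equals $Q^p-Q^{p-2}$. At $o$ we have $P-T=H$, and each of the three terms of $E_\alpha$ vanishes, the third by the choice of $\alpha$. So $\Phi_w(o)=0$. By rotational symmetry $\nabla_\eta\Phi_w(o)$ is parallel to $\xi$. Put
\[
\Lambda_w:=\partial_Q\Phi_w(o),\qquad\Lambda_w':=\Lambda_w+\langle\nabla_\eta\Phi_w(o),\xi\rangle.
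\]
Both tend to $2$ as $w\downarrow0$. With this choice $\Psi_w$ and its gradient vanish at $o$, and $\Psi_w\to\Psi_0$ in $C^2$ near $o$. Hence $\Psi_w\geq0$ on a fixed ball about $o$, for all small $w$.

Finally, the definition of $E_\alpha$ gives $E_\alpha\geq-Cw(1+Q^2+|\eta|^2)$ everywhere, with $C=C(m,\gamma)$. If $P\geq\sqrt w$ then $\vartheta=1$ and $(P-T)^2-H^2\geq Q^2-1-2w$, while if $P<\sqrt w$ then $Q^p\leq w$. In both cases, after enlarging $C$,
\[
\Phi_w\geq Q^p-Q^{p-2}-Cw(1+Q^p+|\eta|^p).
\]
Therefore $\Psi_w\geq\Psi_0-o(1)(1+Q^p+|\eta|^p)$ uniformly. For small $w$ this is positive outside the ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hardy}]
The first inequality is $z\geq w$, which in case \textbf{(II)} is Lemma \ref{le:two}. In case \textbf{(I)} suppose that $z<w$. Then $q>\sigma/w=Aw+H\geq\sqrt\sigma$ by \eqref{eq:mass}. Divide the inequality of Lemma \ref{le:one} by $q^2$. Its left-hand side is then increasing in $q$, while its right-hand side is decreasing in $q$ and increasing in $z$. Replacing $(q,z)$ by $(\sigma/w,w)$, we obtain
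\[
\big(H+(A-1)w\big)^2<H^2+2a(Aw^2+Hw)+aw^2.
\]
This is impossible, since \eqref{eq:A} gives $A-1\geq a$ and $(A-1)^2\geq2aA+a$.

In both cases $H$ and $\sqrt\sigma$ are at most $\sigma/w$. So, by Lemma \ref{le:one},
\[
q\leq\sqrt\sigma+H+\sqrt{2aqz}+\sqrt a\,z\leq\frac{2\sigma}w+\frac q2+(a+\sqrt a)z.
\]
As $w\leq z$ and $w^2\leq\sigma$, the second inequality follows.
\end{proof}

\section{Exit Times}\label{se:exit}

We now estimate the time taken to leave a geodesic ball. The estimate must be uniform in the centre, since it will be applied at successive positions of the process.

\subsection{Brownian Motion}

Let $\tau$ be the first exit time of $X(x)$ from the open ball $B_\rho(x)$.

\begin{theorem}\label{th:exit}
Let $b=0$ and $0<\gamma<4/(m-1)$. Suppose that \eqref{eq:S} holds with a constant $K\geq0$ for test functions supported in $B_\rho(x)$, and put $H=H(K)$. For each $\epsilon\in(0,1)$ there is a constant $C=C(m,\gamma,\epsilon)\geq1$ such that
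\begin{equation}\label{eq:exit}
\E\Big[e^{-\frac12(Aw^2+Hw)\tau}\Big]\leq Ce^{-(1-\epsilon)w\rho}
\end{equation}
for all $w>0$. If $w\leq cH$ then $A$ can be replaced by $1$.
\end{theorem}
\begin{proof}
Choose $\sigma$ as in \textbf{(I)} or \textbf{(II)}. If $B_\rho(x)=M$ then $\tau=\infty$ and there is nothing to prove. Otherwise fix a small $\rho_0>0$ and put $\rho_2=\rho-\rho_0$. Take $D$ as in Section \ref{se:geom} with $\overline{B_{\rho_2}(x)}\subset D\subset B_\rho(x)$, and take $\mu$ supported in $B_{\rho_0}(x)$.

Let $u$ solve $\triangle u=\sigma u$ in $D$, with $u=1$ on $\partial D$. Then $u(x)$ is the expectation of $e^{-\sigma\tau_D/2}$, where $\tau_D\leq\tau$ is the exit time from $D$. Formula \eqref{eq:green} with $\chi=u$ gives
\begin{equation}\label{eq:flux}
\omega(\partial D)=\int u\mu\,d\vol+\int u(\sigma G-\Sigma)\,d\vol\geq\int u\mu\,d\vol.
\end{equation}
So we need an upper bound on $\omega(\partial D)$.

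Put $L=2pC_0^{1/p}/(\epsilon w)$ and $\rho_1=\rho_2-L$, and suppose for now that $\rho_1>\rho_0$. With $r=d(x,\cdot)$, define
\[
\psi=\big(e^{(1-\epsilon)w(r-\rho_0)/p}-1\big)^+\quad\text{on }\{r\leq\rho_1\}.
\]
Let $\psi_1$ be its value at $r=\rho_1$. Let $\psi$ decrease linearly in $r$ from $\psi_1$ to $0$ on $[\rho_1,\rho_2]$ and vanish beyond. Write $n=p\|\nabla\psi\|$ and $J=\psi_1\,\omega\{r\geq\rho_1\}^{1/p}$. By Minkowski's inequality and \eqref{eq:hardy},
\[
n\leq(1-\epsilon)w(\|\psi\|+1)+pJ/L\leq(1-\epsilon)n+w+pJ/L.
\]
Next apply \eqref{eq:green} to the function $\chi$ which equals $\psi^p$ on $\{r\leq\rho_1\}$ and $\psi_1^p$ elsewhere. Using $|\nabla G|=Q\Sigma/\sigma$, H\"older's inequality and both parts of \eqref{eq:hardy}, we get
\[
J^p\leq\int\chi\,d\omega\leq\frac p\sigma\int\psi^{p-1}|\nabla\psi|\,Q\,d\omega\leq\frac n\sigma\|\psi\|^{p-2}\|\psi Q\|\leq C_0\Big(\frac nw\Big)^p.
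\]
By the choice of $L$, the last two displays give $J\leq C_0^{1/p}/\epsilon+J/2$. Hence $(\psi_1+1)\,\omega(\partial D)^{1/p}\leq J+1\leq3C_0^{1/p}/\epsilon$, and so
\[
\omega(\partial D)\leq C_0(3/\epsilon)^pe^{wL}\,e^{-(1-\epsilon)w(\rho-2\rho_0)}.
\]
This bound is trivial if $\rho_1\leq\rho_0$, and $wL$ depends only on $m$, $\gamma$ and $\epsilon$. Insert it in \eqref{eq:flux}, let $\mu$ tend to the Dirac mass at $x$, and then let $\rho_0\downarrow0$.
\end{proof}

The case $A=1$ yields an exact large deviation bound for the speed.

\begin{corollary}\label{cor:speed}
Let $b=0$ and $0<\gamma<4/(m-1)$. Suppose that \eqref{eq:S} holds on $M$ with a constant $K>0$, and put $H=H(K)$. If $0<v-H/2\leq cH$ then
\[
\limsup_{t\to\infty}\frac1t\log\Prob\{X(x)\text{ leaves }B_{vt}(x)\text{ by time }t\}\leq-\frac12\Big(v-\frac H2\Big)^2.
\]
\end{corollary}
\begin{proof}
Use Markov's inequality and Theorem \ref{th:exit} with $\rho=vt$ and $w=v-H/2$, and let $\epsilon\downarrow0$.
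\end{proof}

\begin{example}
On the hyperbolic space of sectional curvature $-H^2/(m-1)^2$ we have $\ric=-H^2/(m-1)$, and the spectrum of $-\triangle$ begins at $H^2/4$. So \eqref{eq:S} holds with $H(K)=H$. The radial part of Brownian motion has drift at least $H/2$, and hence equality holds in Corollary \ref{cor:speed}.
\end{example}

\subsection{Brownian Motion with Drift}

\begin{corollary}\label{cor:drift}
In Theorem \ref{th:exit}, replace the assumption $b=0$ by $|b|\leq B$ on $B_\rho(x)$. Then \eqref{eq:exit} holds for all $w>0$ with $H=H(K)+2\sqrt AB$.
\end{corollary}
\begin{proof}
Assume that $B>0$. Put $\sigma=Aw^2+Hw$ and $q=1+B/(\sqrt Aw)$, with conjugate exponent $q'$. The Girsanov density with respect to Brownian motion is $\exp(W_\tau-\frac12[W]_\tau)$, where $W$ is a local martingale with $[W]_\tau\leq B^2\tau$. This density is at most
\[
\exp\big(q'W_\tau-\tfrac12q'^2[W]_\tau\big)^{1/q'}\exp\big(\tfrac12(q'-1)B^2\tau\big).
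\]
By H\"older's inequality, $\E[e^{-\sigma\tau/2}]$ is therefore at most the $q$-th root of the expectation of $e^{-\sigma'\tau/2}$ for Brownian motion, where
\[
\sigma'=q\big(\sigma-(q'-1)B^2\big)=A(qw)^2+H(K)\,qw.
\]
Now apply Theorem \ref{th:exit} with $qw$ in place of $w$.
\end{proof}

\section{Probabilistic Estimates}\label{se:prob}

We return to the distance from $N$. Throughout this section $0<\gamma<4/(m-1)$, and we assume that there are constants $C_1,\ldots,C_4\geq0$ such that
\begin{equation}\label{eq:hyp}
\text{\eqref{eq:S} holds on $M$ with }K=C_1+C_2r_N,\qquad|b|\leq C_3+C_4r_N.
\end{equation}
We put
\[
\lambda:=H(C_2)+2\sqrt AC_4,\qquad H_1:=H(C_1)+2\sqrt AC_3,\qquad r_0:=r_N(x).
\]

\subsection{Chains of Balls}

Following a classical device (see \cite{Hsu}), fix $\rho>0$, put $\tau_0=0$, and let $\tau_j$ be the first time after $\tau_{j-1}$ at which $X(x)$ is at distance $\rho$ from $X_{\tau_{j-1}}(x)$. On the $j$-th ball we have $r_N<r_0+j\rho$. So, by the strong Markov property, Corollary \ref{cor:drift} applies conditionally to $\tau_j-\tau_{j-1}$, with $H=H_1+\lambda(r_0+j\rho)$.

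We first check that the suprema below are defined. Take $\rho=1$, $\epsilon=1/2$ and $w\geq2$ so large that $Ce^{-w/2}\leq e^{-1}$. With $\sigma_j=Aw^2+(H_1+\lambda(r_0+j))w\geq2$, Jensen's inequality gives $\E[e^{-\tau_n}]\leq\exp(-\sum_{j\leq n}2/\sigma_j)$. This tends to $0$, so $X(x)$ does not explode.

\begin{theorem}\label{th:tail}
Assume \eqref{eq:hyp} and let $t,\epsilon>0$. There is a constant $C$, depending only on $m$, $\gamma$, $C_1,\ldots,C_4$, $t$ and $\epsilon$, such that
\[
\Prob\Big\{\sup_{s\leq t}r_N(X_s(x))\geq r\Big\}\leq C\exp\bigg[\epsilon r^2-\frac{\big((re^{-\lambda t/2}-r_N(x))^+\big)^2}{2AR(t)}\bigg]
\]
for all $x\in M$ and $r>0$. If $C_3=C_4=0$ and $r\leq(1+c\lambda R(t))e^{\lambda t/2}r_N(x)$, then $A$ can be replaced by $1$.
\end{theorem}
\begin{proof}
We may assume that $re^{-\lambda t/2}>r_0$. Put
\[
w_0=\frac{re^{-\lambda t/2}-r_0}{AR(t)},\qquad\sigma=Aw_0^2+\lambda r_0w_0.
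\]
Then $\sqrt\sigma\leq c_1r$, with $c_1$ depending only on $\lambda$ and $t$. For $H\geq0$ let $w(H)$ be the positive root of $Aw^2+Hw=\sigma$. The function $w$ is decreasing, $1$-Lipschitz and at most $\sqrt\sigma$.

Fix an integer $n\geq2$ with $4c_1/n\leq\epsilon$, and take $\rho=r/n$ and $l=\lfloor(r-r_0)/\rho\rfloor\leq n$. The event in question implies that $\tau_l\leq t$. By Markov's inequality and Corollary \ref{cor:drift}, used with $1/n$ in place of $\epsilon$, its probability is at most
\[
C^n\exp\bigg[\frac{\sigma t}2-\Big(1-\frac1n\Big)\rho\sum_{j=1}^lw\big(H_1+\lambda(r_0+j\rho)\big)\bigg]\leq C^n\exp\bigg[\frac{\sigma t}2-\int_{r_0}^rw(\lambda y)\,dy+\frac{2r\sqrt\sigma}n+H_1r\bigg].
\]
The last two terms sum to at most $\epsilon r^2+H_1^2/(2\epsilon)$.

To evaluate the integral, set
\[
y(s)=e^{\lambda s/2}\big(r_0+Aw_0R(s)\big),\qquad v(s)=w_0e^{-\lambda s/2}.
\]
Then $y(0)=r_0$, $y(t)=r$, $y'=Av+\lambda y/2$ and $Av^2+\lambda yv=\sigma$. Hence $w(\lambda y(s))=v(s)$ and
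\[
\int_{r_0}^rw(\lambda y)\,dy-\frac{\sigma t}2=\frac A2\int_0^tv^2\,ds=\frac{(re^{-\lambda t/2}-r_0)^2}{2AR(t)}.
\]
This proves the first assertion.

For the second, repeat the argument with $A=1$. The condition on $r$ says that $w_0\leq c\lambda r_0$. Every value of $H$ in the sum is at least $\lambda r_0$, so $w(H)\leq w_0\leq cH$ and the last part of Theorem \ref{th:exit} applies.
\end{proof}

\subsection{Exponential Estimates}

\begin{theorem}\label{th:exp}
Assume \eqref{eq:hyp} and let $t,\theta,\epsilon>0$ with $\theta AR(t)e^{\lambda t}<1$. Then
\[
\E\Big[\exp\Big(\frac\theta2\sup_{s\leq t}r_N^2(X_s(x))\Big)\Big]\leq C\exp\bigg[\frac{(1+\epsilon)\,\theta\,r_N^2(x)e^{\lambda t}}{2(1-\theta AR(t)e^{\lambda t})}\bigg],
\]
where $C$ depends only on $m$, $\gamma$, $C_1,\ldots,C_4$, $t$, $\theta$ and $\epsilon$.
\end{theorem}
\begin{proof}
The left-hand side equals
\[
1+\int_0^\infty\theta re^{\theta r^2/2}\,\Prob\Big\{\sup_{s\leq t}r_N(X_s(x))\geq r\Big\}\,dr.
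\]
Apply Theorem \ref{th:tail} with a small $\epsilon'$ and put $\theta'=\theta+4\epsilon'$. The integrand is then at most $C\theta re^{-\epsilon'r^2}$ times the exponential of
\[
\sup_{r>0}\bigg[\frac{\theta'r^2}2-\frac{\big((re^{-\lambda t/2}-r_0)^+\big)^2}{2AR(t)}\bigg]=\frac{\theta'r_0^2e^{\lambda t}}{2(1-\theta'AR(t)e^{\lambda t})}.
\]
The result follows once $\epsilon'$ is small enough.
\end{proof}

\subsection{Concentration Inequalities}

Letting $r\to\infty$ and then $\epsilon\downarrow0$ in Theorem \ref{th:tail} gives the following.

\begin{theorem}\label{th:conc}
Assume \eqref{eq:hyp}. Then, for all $x\in M$ and $t>0$,
\[
\limsup_{r\to\infty}\frac1{r^2}\log\Prob\Big\{\sup_{s\leq t}r_N(X_s(x))\geq r\Big\}\leq-\frac1{2AR(t)e^{\lambda t}}.
\]
\end{theorem}

\begin{corollary}\label{cor:inf}
Suppose that \eqref{eq:hyp} holds for every $\gamma>0$, with only $C_1$ depending on $\gamma$. Then the inequality of Theorem \ref{th:conc} holds with $A=1$ and $\lambda=(m-1)C_2+2C_4$. With this $\lambda$, the expectation in Theorem \ref{th:exp} is finite whenever $\theta R(t)e^{\lambda t}<1$.
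\end{corollary}
\begin{proof}
As $\gamma\downarrow0$ we have $A\to1$ and $H(C_2)\to(m-1)C_2$.
\end{proof}

The curvature hypothesis of the corollary holds if $\ric\geq-(m-1)(C_1+C_2r_N)^2-V$ for some $V\geq0$ which is infinitesimally form-bounded with respect to $-\triangle$. Every potential in the Kato class has this property \cite{Gun}. The next example shows that $\lambda$ and the range of $\gamma$ are optimal.

\begin{example}\label{ex:model}
Let $b=0$ and $N=\{0\}$, and give $\mathbb R^m$ the metric $dr^2+r^2e^{2h(r)}d\theta^2$, where $h$ is smooth, even and convex with $h(0)=0$. The radial and tangential sectional curvatures are
\[
-\Big(h'^2+h''+\frac{2h'}r\Big)\qquad\text{and}\qquad-\Big(h'^2+\frac{2h'}r+\frac{1-e^{-2h}}{r^2}\Big).
\]
Since $h\leq rh'$, we have $\ric\geq-(m-1)(h'^2+h''+4h'/r)$. Also $\triangle r=(m-1)(1/r+h')$. Expanding $\int|\nabla\phi+\frac{m-1}2\phi\nabla h|^2\,d\vol\geq0$ therefore gives
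\[
\int|\nabla\phi|^2\,d\vol\geq\frac{(m-1)^2}4\int h'^2\phi^2\,d\vol.
\]
So \eqref{eq:S} holds as soon as
\[
K^2\geq\Big(1-\frac{(m-1)\gamma}4\Big)h'^2+h''+\frac{4h'}r.
\]

Take $h=\lambda r^2/(2m-2)$. For $\gamma<4/(m-1)$, hypothesis \eqref{eq:hyp} then holds with $H(C_2)=\lambda$ and $C_1^2=5\lambda/(m-1)$. The process $r_N(X(x))$ has the law of $|U|$, where $dU=dW+\frac\lambda2U\,dt$ in $\mathbb R^m$ and $|U_0|=r_N(x)$. Now $U_t$ is Gaussian with mean $e^{\lambda t/2}U_0$ and covariance $R(t)e^{\lambda t}I$. Hence the exponents in Theorems \ref{th:tail} and \ref{th:conc} are attained with $A=1$. Taking $t$ large shows that Theorem \ref{th:conc} is false for any smaller $\lambda$, whatever the constant $A$.

If instead $\gamma\geq4/(m-1)$, take $h=(1+r^2)^{5/4}-1$. Then \eqref{eq:S} holds with any $C_2>0$ and a suitable $C_1$. The radial drift grows like $r^{3/2}$, so the Brownian motion explodes by Feller's test.
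\end{example}

Our last example shows that Corollary \ref{cor:inf} cannot be obtained from \eqref{eq:lyap} or from volume growth. It contracts the metric along a line, an idea used for scalar curvature by Lee, Naber and Neumayer \cite{LNN}.

\begin{example}\label{ex:string}
Let $m\geq4$ and write points of $\mathbb R^m$ as $(y,z)\in\mathbb R^{m-1}\times\mathbb R$. Put
\[
j(z)=\sqrt{1+z^2}\,\log(2+z^2),\qquad q=|y|^2+e^{-2j(z)},\qquad L=\log(e+1/q).
\]
Let $M$ be $\mathbb R^m$ with $L^{-2}$ times the Euclidean metric, and take $b=0$ and $N=\{0\}$. We have $1\leq L(y,z)\leq L(0,z)$, and $L(0,z)\sim4|z|\log|z|$ as $|z|\to\infty$. Since $1/L(0,z)$ is not integrable at either end, $M$ is complete.

In Euclidean terms $|\nabla q|^2\leq Cq$ and $|\Hess q|\leq C$. Hence $|\nabla\log L|^2\leq C/(qL^2)$ and $|\Hess\log L|\leq C/(qL)$. The formula for a conformal change of metric now gives $\ric\geq-CL/q$. Apply the Euclidean Hardy inequality in $y\in\mathbb R^{m-1}$ to $\phi L^{1-m/2}$. In terms of the metric of $M$, the result is
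\[
\int\frac{L^2}q\phi^2\,d\vol\leq C\int|\nabla\phi|^2\,d\vol+C\int\frac{\phi^2}q\,d\vol.
\]
For every $\epsilon>0$ we have $1/q\leq L/q\leq\epsilon L^2/q+C_\epsilon$. So the last term can be absorbed, up to a multiple of $\int\phi^2\,d\vol$, and $L/q$ is infinitesimally form-bounded. Thus \eqref{eq:S} holds for every $\gamma>0$ with a constant $K$. Corollary \ref{cor:inf} gives the Euclidean rate $-1/(2t)$.

On the other hand, for large $z$ the set $\{1\leq|y|\leq2\}\times[0,z]$ has volume at least a constant times $z$. It lies within distance $(\frac14+o(1))\log\log z$ of the origin, as one sees by travelling along the axis. Hence $\vol B_r(0)\geq\exp(e^r)$ for all large $r$. Inequality \eqref{eq:lyap}, integrated in polar coordinates, would give $\vol B_r(0)\leq e^{Cr^2}$ for large $r$. It therefore fails for all $\nu$ and $\lambda$. The volume conditions of \cite{Gri,HQ} fail as well.
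\end{example}

\subsection{A Remaining Question}

By Example \ref{ex:model}, the only possible loss in \eqref{eq:main} is the factor $A$. It would disappear if Theorem \ref{th:exit} held with $A=1$ for all $w$, rather than only for $w\leq cH$. Our proof of that case is a perturbation from $w/H=0$. A path started at a fixed point begins in the region where $w/H$ is large, which is why $A$ remains in Theorem \ref{th:conc}. We know of no manifold on which a factor greater than $1$ is needed.

\end{document}
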